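\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ov}{\overline}
\newcommand{\br}[2]{\langle #1\,#2\rangle}

\title{Branes, instantons and the non-lifting of $\ov\tau$ modes to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which D-brane instantons can generate a superpotential in $\cN=1$ Minkowski vacua of type II string theory. We show that an instanton whose only bosonic zero modes are its four translations cannot do so unless its gauge group is $O(1)$. This holds for arbitrary background branes and orientifolds, and to all orders in $\alpha'$, in the string coupling and in supersymmetric fluxes. It extends the leading order result of arXiv:0911.0012 for branes at angles. In the absence of flux we also exclude compact families of $U(1)$ instantons without massless charged bosons. The inputs are the Batalin--Vilkovisky master equation, the genus expansion and standard disk couplings. As an application we show that the proposed homologically gauge instantons do not contribute, and we exhibit the cancellation in closed form.
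\end{abstract}

\section{Introduction}

Euclidean D-branes \cite{BBS} can induce superpotential couplings that are absent in string perturbation theory \cite{early}, and much of type II model building depends on knowing which of them do. A review can be found in \cite{review}.

The main obstacle is a pair of fermionic zero modes. Besides its position $x^\mu$, a BPS instanton in a Calabi--Yau background carries four Goldstinos, $\theta^\alpha$ and $\ov\tau_{\dot\alpha}$. The modes $x$ and $\theta$ supply the measure of an F-term, so a superpotential requires that $\ov\tau$ be removed or saturated.

Three ways of achieving this are well established. An orientifold can project $\ov\tau$ out, leaving an instanton with gauge group $O(1)$ \cite{O1}. The instanton can lie on top of a space-filling brane, in which case $\ov\tau$ imposes the fermionic ADHM constraints \cite{ADHM,ABK,Petersson}. Or it can recombine with its image or with another instanton \cite{BCRW,GU}.

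Two further mechanisms have been proposed. One uses supersymmetric closed string fluxes, either together with flux on the instanton \cite{BCRW} or to give a mass to the modulus controlling its BPS phase \cite{GMU,Uranga}. The other is the \emph{homologically gauge} instanton of Cveti\v c, Garc\'ia-Etxebarria and Richter \cite{CGR1,CGR2}, which wraps an isolated cycle homologous to, but separated from, the cycle of a gauge brane.

On the negative side, the same authors showed that a D6-brane meeting a rigid Euclidean D2-brane at angles does not lift $\ov\tau$. Their computation keeps the lightest strings at one intersection, with quadratic and cubic couplings, and excludes fluxes and orientifolds. It is supported by the effective field theory argument of \cite{GU,GMU}, which applies when the instanton can be misaligned from the background by moving in moduli space. Neither argument covers the two proposals above, and \cite{CGR2} left open whether still other configurations contribute.

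We answer this question for rigid instantons. Throughout, the background is a perturbative $\cN=1$ Minkowski vacuum of type II theory, with any branes and orientifold planes. We label instantons by their worldvolume gauge group. Our results are the following.

\begin{itemize}
\item[(I)] \emph{A BPS instanton whose only bosonic zero modes are the $x^\mu$ does not contribute to the superpotential unless its gauge group is $O(1)$. This includes all massive open strings and all their couplings, allows any number of fermionic zero modes, and holds to all orders in $g_s$ and in an expansion in supersymmetric fluxes.}
\item[(II)] \emph{In the absence of flux, a compact connected component of the moduli space of $U(1)$ instantons, taken modulo translations, does not contribute at any order in $g_s$, unless a boson charged under the $U(1)$ becomes massless somewhere on it.}
\end{itemize}

No condition is placed on the homology class. In particular (I) excludes homologically gauge instantons, contrary to the expectation of \cite{CGR1,CGR2}.

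Our tool is the Batalin--Vilkovisky (BV) master equation of open-closed string field theory \cite{MSV,SZ}, which underlies current D-instanton calculus \cite{Sen,AFKSS,SWY}. We take this framework as given, and state the two properties that we need as (A) and (B) below. Treating on-shell supersymmetry by terms quadratic in the antifields is an old idea \cite{BBOW}, recently applied to localization in \cite{LL}. Our deformation of the integral is a change of BV gauge \cite{Schwarz}. For gauge instantons it reduces to the non-commutative deformation of the ADHM equations \cite{NS}, whose use in localization is also well known \cite{loc}. What we add is that this deformation exists for every instanton carrying $\ov\tau$ modes, and that together with the genus expansion it forces the superpotential to vanish.

We make no claim about anti-de Sitter vacua, strong coupling, or multi-instantons whose constituents can separate in spacetime.

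\section{Master equation analysis of $U(1)$ instantons}

\subsection{General structure of the instanton action}

Let us fix notation using an instanton on top of a single brane. For two dotted spinors we write $\br{u}{v}=u_1v_2-u_2v_1$. The charged bosons are $\omega_{\dot\alpha}$ and $\ov\omega=(\omega_2^*,-\omega_1^*)$, so that $\br{\ov\omega}{v}=\omega^\dagger v$. The path integral is weighted by $e^{-S/g}$, with $g\propto g_s$, and the leading disk couplings are \cite{ADHM}
\begin{equation}
S^{ADHM}=\tfrac12\vec D^2+i\vec D\cdot\vec P+\br{\ov\tau}{\ov\omega}\mu-\ov\mu\br{\ov\tau}{\omega},
\qquad \vec P=\omega^\dagger\vec\sigma\,\omega .
\label{adhm}
\end{equation}
Contracting the two unbroken supercharges $\ov Q_{\dot\alpha}$ with a \emph{commuting} spinor $\xi$ gives an odd symmetry $Q$:
\begin{equation}
Q\omega=\xi\mu,\qquad Q\ov\omega=\xi\ov\mu,\qquad Q\ov\tau=i\vec D\cdot\vec\sigma\,\xi,\qquad Q\mu=Q\ov\mu=Q\vec D=0 .
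\label{susy}
\end{equation}

These transformations suggest why $\ov\tau$ is hard to lift. Suppose that integrating out everything except $\ov\tau$ and $\vec D$ gives $E_0(\vec D)+\ov\tau_1\ov\tau_2E_2(\vec D)$. Invariance under $Q$ requires $E_2=0$ for $\vec D\neq0$. A massless $\omega$ gives $E_2\propto\delta^3(\vec D)$, whereas massive modes should give a continuous function, which must then vanish. This is only motivation, since it assumes that \eqref{susy} is uncorrected. The proof will need neither auxiliary fields nor uncorrected transformations.

Consider then an arbitrary instanton with gauge group $G$, and integrate out all modes that are massive at disk level. The modes $x$ and $\theta$ are Goldstone modes of exact symmetries, and factor out in a constant background. A finite set of modes $\phi^a$ remains, including $\ov\tau$. To each we attach a source (antifield) $K_a$ of opposite statistics. We also introduce commuting sources $L_I$ for the ghosts of $G$. The action has the form
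\begin{equation}
S(\phi,K,L)=S(\phi)+K_a\,Q\phi^a+O(K^2)+O(L),\qquad E\equiv e^{-S/g},
\end{equation}
and is $G$ invariant. The prescription of \cite{Sen,AFKSS} is to drop the ghost zero modes and divide by the volume of $G$. The superpotential is therefore proportional to
\begin{equation}
Z=\int d\phi\;E\,\big|_{K=L=0}.
\end{equation}
We use variables in which $G$ acts linearly on the Chan--Paton labels, so that the ghosts $c^I$ enter only through the standard terms $c^IJ_I$ and $\frac12 f^I{}_{JK}L_Ic^Jc^K$. Here $J_I$ is the source term for a gauge transformation, $K_a(T_I\phi)^a$ up to sign conventions.

The first property that we need is the \emph{genus expansion}.
\begin{itemize}
\item[(A)] $S$ is a formal power series in $g$ and in any other small parameters of the background, such as fluxes. Its zeroth order term $S_0$ is the disk action in the undeformed CFT.
\end{itemize}
This holds because a connected worldsheet with a boundary has Euler number at most one. No expansion in $\alpha'$ is made. The small parameters may be related to each other, for example by tadpole conditions.

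The second property is \emph{unbroken supersymmetry}.
\begin{itemize}
\item[(B)] With all derivatives acting from the left,
\begin{equation}
\sum_a\frac{\partial^2E}{\partial\phi^a\,\partial K_a}=\frac1g\,J_I\frac{\partial E}{\partial L_I}.
\label{master}
\end{equation}
\end{itemize}
This is the $c$-independent part of the quantum master equation. That equation holds in open-closed superstring field theory \cite{MSV} and survives integrating out massive modes \cite{SZ}. We evaluate it in the background where the ghost of local supersymmetry takes the constant value $\xi$. This background is on shell because $\xi$ is a Killing spinor and $\{\ov Q,\ov Q\}=0$ in Minkowski space. At $K=0$, eq.~\eqref{master} says that $Q$ preserves the measure $d\phi\,e^{-S/g}$. At first order in $K$ it says that $Q^2$ vanishes up to gauge transformations and equations of motion.

Constant values of massless matter fields $\Phi$, with $\ov\Phi=0$, can be included among the small parameters. They preserve $Q$ only when the F-term equations of the perturbative superpotential $W_0$ hold. Thus (B), and our conclusion $Z=0$, are to be read modulo $W_0$ and $\partial W_0/\partial\Phi$. Such terms are absorbed by a K\"ahler transformation and a holomorphic field redefinition. They never include a constant or a Polonyi term, since $W_0$ is at least cubic in massless fields.

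\subsection{Detailed analysis}
\label{sec:rigid}

Let $G=U(1)$, choose $\xi=(1,0)$, and write
\begin{equation}
\eta\equiv\ov\tau_1,\qquad t\equiv K_\eta .
\end{equation}
Notice that $t$ is a commuting variable. In what follows all other sources are set to zero after differentiating. Since $\eta$ is gauge invariant, $J$ then vanishes.

We first compute the coefficient of the coupling $\frac12\kappa t^2$ in $S_0$. It is a disk amplitude with only neutral insertions, in which charged strings cannot propagate. It therefore does not depend on the space-filling branes. There is no tadpole constraint at this order, so we may compute it after adding an auxiliary brane on the cycle of the instanton. The zero modes then include $\omega$ and $\mu$, with the couplings \eqref{adhm}.

Eliminating $\vec D=-i\vec P$ gives the quartic potential $\frac12\vec P^2$ (for its derivation in string field theory see \cite{SWY}), together with
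\begin{equation}
Q\eta=P_3+\dots,\qquad P_3=-\ov\omega_2\omega_1-\ov\omega_1\omega_2 .
\end{equation}
From \eqref{adhm} and \eqref{susy} we find
\begin{equation}
QP_3=-(\ov\omega_2\mu+\ov\mu\omega_2),\qquad
\frac{\partial S^{ADHM}}{\partial\eta}=\ov\omega_2\mu+\ov\mu\omega_2 .
\label{closure}
\end{equation}
At leading order \eqref{master} reads $\sum_a(\partial S_0/\partial K_a)(\partial S_0/\partial\phi^a)=0$. Take the terms linear in $t$ and quadratic in the modes. Zero modes have no quadratic action and $Q\eta$ has no linear term, so these are
\begin{equation}
Q(Q\eta)+\kappa\,\frac{\partial S_0}{\partial\eta}+\sum_{\phi^a\neq\eta}\kappa^a\frac{\partial S_0}{\partial\phi^a}=0,
\end{equation}
where $\kappa^a$ is the coefficient of $tK_a$ in $S_0$.

Now look at the monomial $\ov\omega_2\mu$. The vertex operator of $\ov\omega$ is the identity in the internal CFT, so a cubic coupling to $\ov\omega\mu$ requires the internal operator conjugate to that of $\mu$. This singles out $\ov\tau$, and the last sum does not contribute. Equation \eqref{closure} then gives $\kappa=1$. Removing the auxiliary brane, we conclude that every $U(1)$ instanton has
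\begin{equation}
U_0(t)\equiv S_0\big|_{\phi=0}=U_0(0)+\tfrac12t^2+O(t^3).
\label{U0}
\end{equation}
There is no linear term because the instanton is BPS.

Next we multiply \eqref{master} by $\eta$ and use the Leibniz rule. Writing $|a|$ for the Grassmann parity of $\phi^a$, we obtain the exact identity
\begin{equation}
\frac{\partial E}{\partial t}=-\sum_a(-1)^{|a|}\frac{\partial}{\partial\phi^a}\left(\eta\,\frac{\partial E}{\partial K_a}\right).
\label{total}
\end{equation}

Assume now that the $x^\mu$ are the only bosonic zero modes. All the $\phi^a$ are then fermions; let $n$ be their number. The Berezin integral of a derivative vanishes, so
\begin{equation}
Z(t)\equiv\int d\phi\,E\qquad\text{satisfies}\qquad Z'(t)=0 .
\end{equation}
On the other hand, let $U(t)=S|_{\phi=0}$, including all corrections. The difference $S-U$ is nilpotent, so the expansion of its exponential terminates. By (A),
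\begin{equation}
Z(t)=g^{-n}\,e^{-U(t)/g}\,A(t),
\label{form}
\end{equation}
where $A$ is a power series in $t$ and in the small parameters, \emph{with no negative powers of $g$}. The equation $Z'=0$ becomes
\begin{equation}
U'(t)\,A(t)=g\,A'(t).
\label{ode}
\end{equation}

Suppose that $A\neq0$, and let $A_*(t)$ be its part of lowest total order in the small parameters. The right hand side of \eqref{ode} is of strictly higher order, and so is $(U'-U_0')A$. Hence $U_0'A_*=0$. But $U_0'=t+O(t^2)$ by \eqref{U0}, so the lowest power of $t$ in this equation gives $A_*=0$, a contradiction. Therefore
\begin{equation}
Z=Z(0)=0
\end{equation}
to all orders. This proves (I) for gauge group $U(1)$. The remaining case is treated in section~\ref{sec:sp}.

For a rigid instanton meeting D6-branes at non-trivial angles all charged bosons are massive \cite{CGR1}. The result of \cite{CGR1,CGR2} thus survives the full string spectrum, couplings between different intersections, worldsheet instantons and string loops.

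\subsection{Instantons with moduli}
\label{sec:moduli}

Let us now allow further bosonic modes $b^i$. We take the $\phi^a$ to be coordinates on a finite dimensional supermanifold, with the universal mode $\eta$ globally defined and the coefficients of $S$ smooth in $b$. Setting the fermions to zero and subtracting the classical action, we write
\begin{equation}
\mathrm{Re}\,S_0=V(b)+tH(b)+\tfrac12\kappa(b)\,t^2+O(t^3),\qquad V\geq0 .
\end{equation}
Let $M$ be a compact, isolated component of the BPS locus $V=0$. It may be singular or obstructed. Its contribution is the small $g$ expansion of $Z_\rho(0)$, where
\begin{equation}
Z_\rho(t)=\int d\phi\,\rho(b)\,E
\end{equation}
and $\rho$ is a cutoff equal to one near $M$. We choose the support of $\rho$ compact and free of other zeros of $V$.

We claim that \emph{the contribution of $M$ vanishes to all orders if there is a constant $\lambda<1$ such that, near $M$,}
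\begin{equation}
\kappa>0,\qquad H^2\leq2\lambda\,\kappa V .
\label{criterion}
\end{equation}

Shrink the support of $\rho$ until \eqref{criterion} holds on it. From $|t|\sqrt{2\kappa V}\leq V+\frac12\kappa t^2$ we get
\begin{equation}
V+tH+\tfrac12\kappa t^2\geq(1-\sqrt\lambda)\left(V+\tfrac12\kappa t^2\right).
\end{equation}
The $O(t^3)$ term can be absorbed for small $t$. Hence there are constants $\epsilon,t_0>0$ such that
\begin{equation}
\mathrm{Re}\,S_0\geq\epsilon\,(V+t^2)\qquad\text{for }0\leq t\leq t_0
\label{bound}
\end{equation}
on the support of $\rho$. Integrating \eqref{total} against $\rho$ gives
\begin{equation}
Z_\rho(0)=Z_\rho(t_0)-\int_0^{t_0}dt\int d\phi\,\frac{\partial\rho}{\partial b^i}\,\eta\,\frac{\partial E}{\partial K_i}.
\label{stokes}
\end{equation}
By \eqref{bound}, the first term is at most a power of $g$ times $e^{-\epsilon t_0^2/g}$. The second is exponentially small as well, because $V$ has a positive lower bound on the support of $d\rho$.

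Since $S$ is a formal series, these estimates should be applied to its truncation at order $N$ in $g$ and $t$. The truncation violates \eqref{master} by $g^{-2}O(g^N+t^N)E$. By \eqref{bound} this adds an error $O(g^{N/2-n-2})$ to \eqref{stokes}, with $n$ again the number of fermions. As $N$ is arbitrary, the claim follows. Matter fields are included order by order in $\Phi$, which does not affect \eqref{bound}.

It remains to check \eqref{criterion} in the situation of (II). All charged bosons are massive and have been integrated out, so $V$, $H$ and $\kappa$ are given by disks with only neutral insertions. Without flux, this part of the action is the dimensional reduction of the $\cN=1$ superspace action of a space-filling brane on the same cycle. It contains neutral chiral multiplets, with auxiliary fields $F$, and an abelian vector multiplet containing $\ov\tau$ and an auxiliary field $\mathcal D$. The source couples as $it\mathcal D$, so $\kappa$ is the squared gauge coupling and is positive.

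The function $H$ comes from terms linear in $\mathcal D$. On a constant bosonic configuration the superfields are $b+\theta^2F$, $W_\alpha\propto\theta_\alpha\mathcal D$ and their conjugates. F-terms depend on $W_\alpha$ through $W^2$, and are even in $\mathcal D$. A gauge invariant full superspace integrand needs at least one $F$ and one $\ov F$ to give a term linear in $\mathcal D$. The only other possibility is a constant Fayet--Iliopoulos term, which vanishes for a BPS instanton.

Thus $H=O(|F|^2)$, while $V$ is bounded below near $M$ by a positive multiple of $|F|^2$. It follows that $H^2=O(V^2)$. Condition \eqref{criterion} therefore holds close enough to $M$, which proves (II).

The restriction $\lambda<1$ cannot be relaxed. The action \eqref{adhm} has $M=\{\omega=0\}$, $V=\frac12\vec P^2$, $H=P_3$ and $\kappa=1$. It obeys \eqref{criterion} with $\lambda=1$, and its integral is proportional to $\int d^4\omega\,|\omega|^2e^{-|\omega|^4/2g}\neq0$, as found in \cite{Petersson}.

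For multi-instantons at threshold $M$ is not compact, since the constituents can separate. Equation \eqref{stokes} then leaves a surface term at large separation, which we have not evaluated.

\section{Comparison with effective field theory}

The argument of \cite{GMU} is that an instanton which can become non-BPS must carry four Goldstinos, and so can generate only a higher F-term of the type studied in \cite{BW}. In our language a small misalignment $\zeta$ is a Fayet--Iliopoulos term, which changes \eqref{U0} to
\begin{equation}
U_0=\text{const}+\tfrac12(t+\zeta)^2+\dots
\end{equation}
The Goldstino argument uses $U_0'(0)\neq0$. Equation \eqref{ode} shows that $U_0''(0)\neq0$ is already enough, and this holds on the BPS locus itself. The source $t$ misaligns the instanton without moving any field of the background.

This matters when no supersymmetric misalignment is available. In type IIA, suppose that the background branes wrap cycles $\Sigma_k$, all with $\mathrm{Im}\,e^{-i\varphi}\int_{\Sigma_k}\Omega=0$ for a common phase $\varphi$. If the class of the instanton is a linear combination of the $[\Sigma_k]$, it obeys the same equation automatically. It then stays aligned as long as the branes do. Statement (I) applies regardless. At weak coupling it also covers rigid cycles that differ from the brane only in local homology, a possibility raised in \cite{Heckman} and discussed in \cite{CGR2}.

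Let us turn to fluxes. The modes $\ov\tau$ are usually regarded as protected by an enhanced supersymmetry near the instanton \cite{review,PVW}, which fluxes break. Nevertheless, primitive $(2,1)$ flux was found not to lift them at leading order on unmagnetized Euclidean D3-branes \cite{BCRW,Uranga,Billo}. For rigid instantons (I) extends this to all orders, to any worldvolume flux, and to any closed string flux that can be treated as a perturbation leading to a supersymmetric Minkowski vacuum.

Fluxes can evade (I) only by violating its hypotheses. The $\ov\tau^2$ coupling computed in \cite{Billo} is proportional to the gravitino mass, so the vacuum is not supersymmetric Minkowski and (B) fails. Property (B) also presupposes that the instanton is a consistent boundary condition, free of Freed--Witten anomalies. The lifting by non-geometric fluxes proposed in \cite{Uranga} can occur for a rigid instanton only if (A) or (B) fails in some such way. Finally, the toroidal example of \cite{BCRW} has both moduli and flux, and is covered by neither (I) nor (II).

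\section{Homologically gauge instantons}

Consider type IIB on the resolution of
\begin{equation}
x^2+y^2+w^2=f(z)^2,
\end{equation}
where $f$ is a non-constant polynomial with simple roots. There is a rigid two-sphere over each root, and all these spheres are homologous. We wrap D5-branes at a root $z_0$ and a Euclidean D1-brane at another root $z_1$.

For $f=0$ the instanton has a Coulomb branch, on which the massive charged strings saturate its fermionic modes. On this basis it was argued in \cite{CGR1,CGR2} that the instanton at $z_1$ should generate a superpotential. However, its only bosonic zero modes are the $x^\mu$, so by (I) it does not. Let us see the cancellation directly, for a single D5-brane and the lightest open strings. This computation does not rely on (A) or (B).

The instanton has a position $z$, with fermionic partners $\psi_\alpha$ and $\ov\psi_{\dot\alpha}$, and the charged sector has two more fermions $\mu'$ and $\ov\mu'$. With $m=z-z_0$, the action is
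\begin{align}
S&=S^{ADHM}+|f|^2+f'\psi_1\psi_2-\ov{f'}\,\ov\psi_1\ov\psi_2+\ov m\,X-Y+h\,\ov\mu'\mu',\label{hom}\\
X&=m\br{\ov\omega}{\omega}+\ov\mu\mu'+\ov\mu'\mu,\qquad
Y=\br{\ov\psi}{\ov\omega}\mu'+\ov\mu'\br{\ov\psi}{\omega},\nonumber
\end{align}
where $h(z)$ is to be determined. For $f=h=0$ this is the $\cN=2$ ADHM action. The transformations \eqref{susy} are supplemented by $Qz=Q\psi=0$ and
\begin{equation}
Q\ov z=\br{\xi}{\ov\psi},\qquad Q\ov\psi=\xi f,\qquad Q\mu'=m\br{\xi}{\omega},\qquad Q\ov\mu'=m\br{\xi}{\ov\omega}.
\end{equation}

The sum of the first four terms of \eqref{hom} is invariant. For the others, set $B=\br{\xi}{\ov\omega}\mu'-\ov\mu'\br{\xi}{\omega}$. Using the Schouten identity we find
\begin{equation}
QX=0,\qquad QY=\br{\xi}{\ov\psi}X+fB,\qquad Q(\ov\mu'\mu')=mB .
\end{equation}
Hence $QS=(hm-f)B$, and supersymmetry requires
\begin{equation}
h(z)=\frac{f(z)}{z-z_0}.
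\end{equation}
This is a polynomial, since $f(z_0)=0$. Couplings of this type, with two charged modes inserted in the superpotential, are familiar from quiver theories \cite{AFP}. Here it is easy to overlook, because $h(z_1)=0$.

We can now do the integral. With $r=\omega^\dagger\omega=|\vec P|$, eliminating $\vec D$ leaves the bosonic action
\begin{equation}
V=|f|^2+|m|^2r+\tfrac12r^2 .
\end{equation}
The modes $\ov\mu$ and $\mu$ are Lagrange multipliers. They set $\mu'=\br{\ov\tau}{\omega}/\ov m$ and $\ov\mu'=-\br{\ov\tau}{\ov\omega}/\ov m$, with Jacobian $\ov m^2$. Using $\br{\ov\tau}{\ov\omega}\br{\ov\tau}{\omega}=r\,\ov\tau_1\ov\tau_2$, the action for the dotted fermions becomes
\begin{equation}
\frac{\br{\ov\tau}{\omega}\br{\ov\psi}{\ov\omega}+\br{\ov\tau}{\ov\omega}\br{\ov\psi}{\omega}}{\ov m}
-\frac{h\,r}{\ov m^2}\,\ov\tau_1\ov\tau_2-\ov{f'}\,\ov\psi_1\ov\psi_2 .
\end{equation}
Its Pfaffian is $r(r+h\ov{f'})/\ov m^2$. The $\psi$ integral gives $f'$, and $d^4\omega\propto r\,dr$. A region $R$ of the $z$ plane therefore contributes
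\begin{equation}
Z_R\propto\int_Rd^2z\,f'(z)\int_0^\infty dr\,r^2\left(r+h\,\ov{f'}\right)e^{-V/g},
\label{ZR}
\end{equation}
up to a constant depending only on $g$.

The first term in parentheses is the Coulomb branch interaction invoked in \cite{CGR1,CGR2}. Near $z_1$ it gives, at leading order, the non-zero value $6\pi g^5/(\ov{f'(z_1)}\,|z_1-z_0|^8)$. The second term completes it to a total derivative, since
\begin{equation}
r+h\,\ov{f'}=\frac{1}{z-z_0}\,\frac{\partial V}{\partial\ov z}.
\end{equation}
Define $\Psi(z)=\int_0^\infty dr\,r^2e^{-V/g}$. It satisfies $0<\Psi(z)\leq\Psi(z_0)\,e^{-|f(z)|^2/g}$, and $\Psi(z_0)$ depends only on $g$. Using $\partial_{\ov z}(z-z_0)^{-1}=\pi\delta^2(z-z_0)$, we find
\begin{equation}
Z_R\propto\chi_R\,f'(z_0)-\frac1{2\pi i}\oint_{\partial R}dz\,\frac{f'(z)}{z-z_0}\,\frac{\Psi(z)}{\Psi(z_0)},
\end{equation}
where $\chi_R=1$ if $z_0\in R$, and $\chi_R=0$ otherwise.

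For a small disk around $z_1$ only the boundary term is present. It is exponentially small in $1/g$, so the homologically gauge instanton contributes nothing at any order. For the whole plane the boundary term vanishes, and $Z\propto f'(z_0)$ exactly.

This agrees with the geometric transition. For $N$ branes at $z_0$ the leading non-perturbative superpotential is $Nf'(z_0)\Lambda^2$ \cite{CIV}. For $N=1$, $\Lambda^2$ is the one-instanton factor \cite{ABK}, and we see that the whole term comes from the instanton on top of the brane.

\section{$USp(2)$ and $O(1)$ instantons}
\label{sec:sp}

To complete the proof of (I) we must consider instantons mapped to themselves by the orientifold. The position modes transform in the adjoint of a gauge factor $U(k)$, the symmetric of $O(k)$, or the antisymmetric of $USp(2k)$, while $\ov\tau$ is always in the adjoint \cite{O1}. If there are only four bosonic zero modes, $G$ must therefore be $U(1)$, $O(1)$ or $USp(2)$.

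For $USp(2)$ the mode $\ov\tau_1$ is a triplet $\eta^i$, with sources $t_i$. The disk amplitude in \eqref{U0} is multiplied by a Chan--Paton trace, so with a suitable normalization its quadratic term is $\frac12\vec t^{\;2}$. The new feature is that the right hand side of \eqref{master} no longer vanishes. Setting the other $K_a$ to zero, and absorbing a constant in $L$, we have $J_I=\epsilon_{Ijk}t_j\eta^k$.

Write $[\mathcal O]=\int d\phi\,\mathcal O E$. Multiplying \eqref{master} by an odd polynomial $\mathcal O(\eta)$ and integrating by parts gives
\begin{equation}
\frac{\partial}{\partial t_m}\left[\frac{\partial\mathcal O}{\partial\eta^m}\right]
=\frac1g\,\epsilon_{Ijk}\,t_j\,\frac{\partial}{\partial L_I}\left[\mathcal O\eta^k\right].
\label{ward}
\end{equation}
Define $Z(\vec t\,)=[1]$ and $\partial_{L_I}[\eta^i\eta^k]=g\,\epsilon_{ikm}w_{Im}$, both at $L=0$. We use \eqref{ward} with $\mathcal O=\eta^i$, and its $L_I$ derivative with $\mathcal O=\eta^1\eta^2\eta^3$. This gives
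\begin{equation}
\frac{\partial Z}{\partial t_i}=t_i\,w_{mm}-w_{im}t_m,\qquad \frac{\partial w_{Im}}{\partial t_m}=0 .
\label{two}
\end{equation}

By gauge covariance $w_{Im}=\alpha\,\delta_{Im}+\beta\,t_It_m+\gamma\,\epsilon_{Imk}t_k$, where $\alpha$, $\beta$, $\gamma$ and $Z$ depend only on $s=\vec t^{\;2}$. Equations \eqref{two} become
\begin{equation}
\frac{dZ}{ds}=\alpha,\qquad \frac{d\alpha}{ds}+s\frac{d\beta}{ds}+2\beta=0 .
\end{equation}
The second implies $\frac{d}{ds}(s\alpha+s^2\beta)=\alpha$. It follows that
\begin{equation}
\widetilde Z\equiv Z-t_It_mw_{Im}=Z-s\alpha-s^2\beta
\end{equation}
is independent of $\vec t$.

Along $\vec t=(0,0,t)$ the function $\widetilde Z$ has the form \eqref{form}, with $n$ replaced by $n+2$. The argument following \eqref{ode} then gives $\widetilde Z=0$. Since $\widetilde Z(0)=Z(0)$, a $USp(2)$ instanton with no further bosonic zero modes does not contribute, and (I) is proved.

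For an $O(1)$ instanton the adjoint representation is zero dimensional. There is then no $\ov\tau$, no source $t$ and no constraint \eqref{ode}. Such instantons do generate a superpotential when $x$ and $\theta$ are their only zero modes \cite{O1,AFKSS}, so the exception in (I) is necessary.

\begin{thebibliography}{99}

\bibitem{BBS} K.~Becker, M.~Becker and A.~Strominger, hep-th/9507158.

\bibitem{early} R.~Blumenhagen, M.~Cveti\v c and T.~Weigand, hep-th/0609191; L.~E.~Ib\'a\~nez and A.~M.~Uranga, hep-th/0609213; B.~Florea, S.~Kachru, J.~McGreevy and N.~Saulina, hep-th/0610003.

\bibitem{review} R.~Blumenhagen, M.~Cveti\v c, S.~Kachru and T.~Weigand, arXiv:0902.3251.

\bibitem{O1} R.~Argurio, M.~Bertolini, S.~Franco and S.~Kachru, hep-th/0703236; R.~Argurio, M.~Bertolini, G.~Ferretti, A.~Lerda and C.~Petersson, arXiv:0704.0262; M.~Bianchi, F.~Fucito and J.~F.~Morales, arXiv:0704.0784; L.~E.~Ib\'a\~nez, A.~N.~Schellekens and A.~M.~Uranga, arXiv:0704.1079.

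\bibitem{ADHM} M.~B.~Green and M.~Gutperle, hep-th/0002011; M.~Bill\`o et al., hep-th/0211250.

\bibitem{ABK} M.~Aganagic, C.~Beem and S.~Kachru, arXiv:0709.4277.

\bibitem{Petersson} C.~Petersson, arXiv:0711.1837.

\bibitem{BCRW} R.~Blumenhagen, M.~Cveti\v c, R.~Richter and T.~Weigand, arXiv:0708.0403.

\bibitem{GU} I.~Garc\'ia-Etxebarria and A.~M.~Uranga, arXiv:0711.1430.

\bibitem{GMU} I.~Garc\'ia-Etxebarria, F.~Marchesano and A.~M.~Uranga, arXiv:0805.0713.

\bibitem{Uranga} A.~M.~Uranga, arXiv:0808.2918.

\bibitem{CGR1} M.~Cveti\v c, I.~Garc\'ia-Etxebarria and R.~Richter, \emph{Branes and instantons intersecting at angles}, arXiv:0905.1694.

\bibitem{CGR2} M.~Cveti\v c, I.~Garc\'ia-Etxebarria and R.~Richter, \emph{Branes and instantons at angles and the F-theory lift of $O(1)$ instantons}, arXiv:0911.0012.

\bibitem{MSV} S.~F.~Moosavian, A.~Sen and M.~Verma, arXiv:1907.10632.

\bibitem{SZ} A.~Sen and B.~Zwiebach, arXiv:2405.19421.

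\bibitem{Sen} A.~Sen, arXiv:2002.04043, arXiv:2012.00041 and arXiv:2407.06278.

\bibitem{AFKSS} S.~Alexandrov, A.~H.~F\i rat, M.~Kim, A.~Sen and B.~Stefa\'nski, arXiv:2204.02981.

\bibitem{SWY} J.~Scheinpflug, Y.~Wang and X.~Yin, arXiv:2602.21281.

\bibitem{BBOW} L.~Baulieu, M.~Bellon, S.~Ouvry and J.-C.~Wallet, \emph{Phys. Lett.} \textbf{B252}, 387 (1990).

\bibitem{LL} A.~Losev and V.~Lysov, arXiv:2312.13999; L.~Borsten, D.~Kanakaris and H.~Kim, arXiv:2511.01810.

\bibitem{Schwarz} A.~Schwarz, hep-th/9205088.

\bibitem{NS} N.~Nekrasov and A.~Schwarz, hep-th/9802068.

\bibitem{loc} G.~Moore, N.~Nekrasov and S.~Shatashvili, hep-th/9712241; T.~J.~Hollowood, hep-th/0201075.

\bibitem{BW} C.~Beasley and E.~Witten, hep-th/0409149 and hep-th/0512039.

\bibitem{Heckman} J.~J.~Heckman, J.~Marsano, N.~Saulina, S.~Sch\"afer-Nameki and C.~Vafa, arXiv:0808.1286.

\bibitem{PVW} E.~Palti, C.~Vafa and T.~Weigand, arXiv:2003.10452.

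\bibitem{Billo} M.~Bill\`o et al., arXiv:0807.1666.

\bibitem{AFP} R.~Argurio, G.~Ferretti and C.~Petersson, arXiv:0803.2041.

\bibitem{CIV} F.~Cachazo, K.~Intriligator and C.~Vafa, hep-th/0103067.

\end{thebibliography}

\end{document}
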